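\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,enumitem}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{remark}
\newtheorem{Def}[Th]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathbb E}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\T}{\mathcal T}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\1}{\mathbf 1}

\title[Generalized Carleson perturbations]{Generalized Carleson Perturbations for the Regularity Problem}
\author{Claude}
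\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dai, Feneuil, and Mayboroda compared the gradients of solutions to two elliptic operators whose difference satisfies a Carleson condition. We prove the same comparison, in the same domains and for the same exponents, when the Carleson condition holds only modulo scalar multiples and, in codimension 1, modulo antisymmetric matrices. Both operators may be rough, and they need not agree at the boundary. The regularity problem is therefore stable under these perturbations.

For the whole class of generalized Carleson perturbations of Feneuil and Poggi, we give a necessary and sufficient condition for the comparison. It always holds in the half-plane, and it can fail for every exponent in $\R^n_+$, $n\geq 3$.
\end{abstract}

\maketitle

{\bf Keywords:} regularity problem, Carleson perturbations, degenerate elliptic operators, martingales.

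\medskip

{\bf MSC2020:} 35J25 (primary), 35J70, 42B25, 42B37.

\tableofcontents

\section{Introduction}

\subsection{History and motivation}

How much can one change the coefficients of an elliptic operator without losing the solvability of a boundary value problem? For the Dirichlet problem, Dahlberg \cite{Dah} and Fefferman, Kenig, and Pipher \cite{FKP} gave an answer in terms of a Carleson condition on the difference of the coefficients. Kenig and Pipher \cite{KP95} treated the regularity problem on the ball. Dai, Feneuil, and Mayboroda \cite{DFM} then reached non-symmetric operators on uniform domains whose boundary may have any dimension.

The theory has since grown in several directions. Antisymmetric parts in BMO are allowed in \cite{DSU}. In codimension 1, the underlying estimates for the Poisson problem are proved without connectivity in \cite{MPT} and \cite{GMT}. For the Dirichlet problem, $L^2$ averages replace suprema in \cite{Fen} when one operator is locally Lipschitz. The perturbation theorems in this line of work all constrain the difference itself, so the two operators essentially agree at the boundary. A Carleson condition on the \emph{oscillation} of the coefficients also yields the regularity problem \cite{DHP,MPT}, but it forces the operator to be nearly constant on most Whitney balls.

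Feneuil and Poggi \cite{FP} found that the Dirichlet problem tolerates more. An arbitrary rough matrix can be multiplied by a slowly varying scalar, and one can add to it an antisymmetric matrix with small divergence. Our purpose is to determine which of these perturbations the regularity problem tolerates.

\subsection{The setting}

Let $n\geq 2$ and $0<d<n$. For $\Omega\subset\R^n$ open, put $\delta(X)=\dist(X,\partial\Omega)$, $B_X=B(X,\delta(X)/4)$, and $\Delta(x,r)=B(x,r)\cap\partial\Omega$. As in \cite{DFM}, $\Omega$ is always \emph{uniform}, which means the following.
\begin{itemize}
\item A measure $\sigma$ on $\partial\Omega$ satisfies $\sigma(\Delta(x,r))\approx r^d$ for all $x\in\partial\Omega$ and $r>0$.
\item Each set $B(x,r)\cap\Omega$ contains a corkscrew point $X_{x,r}$, with $\delta(X_{x,r})\gtrsim r$.
\item Two points with $|X-Y|\leq C\min\{\delta(X),\delta(Y)\}$ are joined by a Harnack chain whose length is bounded in terms of $C$.
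\end{itemize}
Put $w=\delta^{d+1-n}$ and $dm=w\,dX$. Our operators are $\cL=-\diver(w\A\nabla)$, where $\A$ is real and measurable, $|\A|\leq\lambda^{-1}$, and $\A\xi\cdot\xi\geq\lambda|\xi|^2$. For $f\in C_c(\partial\Omega)$, the solution $u_f$ is the integral of $f$ against the elliptic measure of $\cL$.

With $\gamma(x)=\{X\in\Omega:|X-x|\leq 2\delta(X)\}$, define
\[
N(u)(x)=\sup_{\gamma(x)}|u|,\qquad \wt N(u)(x)=\sup_{X\in\gamma(x)}\Big(\fint_{B_X}|u|^2\Big)^{1/2}.
\]
The norm of $L^p(\partial\Omega,\sigma)$ is written $\|\cdot\|_p$. The exponents $p,q$ lie in $(1,\infty)$, and $q'=q/(q-1)$. We say that $\cL$ satisfies $(D_p)$ if $\|N(u_f)\|_p\leq C\|f\|_p$ for $f\in C_c(\partial\Omega)$. We say that it satisfies $(R_q)$ if
\[
\|\wt N(\nabla u_f)\|_q\leq C\|f\|_{\dot W^{1,q}}
\]
for compactly supported Lipschitz $f$. The right-hand side is the Haj\l asz seminorm, namely the infimum of $\|g\|_q$ over all $g$ with $|f(x)-f(y)|\leq|x-y|(g(x)+g(y))$ almost everywhere. Finally, $\varphi\in CM(M)$ means that
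\[
\int_{B(x,r)\cap\Omega}|\varphi|^2\,\frac{dX}{\delta^{n-d}}\leq Mr^d\qquad\text{for }x\in\partial\Omega,\ r>0.
\]

Given two operators $\cL_i=-\diver(w\A_i\nabla)$, we write $u_{0,f}$ and $u_{1,f}$ for their solutions. Here is the result that we improve.

\begin{Th}[{\cite[Theorems 1.3 and 1.5]{DFM}}]\label{ThDFM}\
\begin{enumerate}[label=(\roman*)]
\item If $a(X):=\sup_{B_X}|\A_1-\A_0|$ lies in $CM(M)$ and $\cL_1^*$ satisfies $(D_{q'})$, then $\|\wt N(\nabla u_{1,f})\|_q\leq C_M\|\wt N(\nabla u_{0,f})\|_q$ for $f\in C_c(\partial\Omega)$.
\item If $\cL$ satisfies $(R_q)$, then $\cL^*$ satisfies $(D_{q'})$.
\end{enumerate}
\end{Th}

\begin{Def}[\cite{FP}]\label{DefGCP}
We call $\cL_1$ a \emph{generalized Carleson perturbation} of $\cL_0$ if
\[
\A_1=b\A_0+\T+\cC,
\]
where $b$ is a scalar function with $\lambda\leq b\leq\lambda^{-1}$, $\T$ is antisymmetric with $|\T|\leq\lambda^{-1}$, and
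\[
\sup_{B_X}|\cC|,\qquad \delta|\nabla b|,\qquad \delta w^{-1}|\diver(w\T)|
\]
all lie in $CM(M)$. The divergence is taken column by column.
\end{Def}

In \cite{FP} the function $b$ multiplies all three terms, which gives the same class. The next statement combines their perturbation theorem with their result that Carleson conditions pass between $A_\infty$-equivalent measures.

\begin{Th}[\cite{FP}]\label{ThFP}
If $\cL_0$ satisfies $(D_p)$, then a generalized Carleson perturbation of $\cL_0$ satisfies $(D_{p_1})$, for some $p_1<\infty$ that depends only on $\Omega$, $\cL_0$, $\lambda$, and $M$.
\end{Th}

\subsection{Main results}

\begin{Th}\label{ThMain}
Let $\cL_1$ be a generalized Carleson perturbation of $\cL_0$, and assume one of the following:
\begin{enumerate}[label=(\alph*)]
\item $\T=0$;
\item $d=n-1$ and $\delta|\nabla\T|\in CM(M)$;
\item for all $x\in\partial\Omega$ and $r>0$,
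\[
\int_{B(x,r)\cap\Omega}\Big(\fint_{B_X}|\delta w^{-1}\diver(w\T)|^2\Big)^{1/2}\frac{dX}{\delta^{n-d}}\leq M^{1/2}r^d.
\]
\end{enumerate}
If $\cL_1^*$ satisfies $(D_{q'})$, then for every $f\in C_c(\partial\Omega)$,
\begin{equation}\label{main}
\|\wt N(\nabla u_{1,f})\|_q\leq C(1+M^{1/2})\,\|\wt N(\nabla u_{0,f})\|_q.
\end{equation}
The constant $C$ depends only on $n$, $d$, $\lambda$, $q$, the uniform constants of $\Omega$, and the constant in $(D_{q'})$.
\end{Th}

Theorem \ref{ThDFM}(i) is the case $b=1$, $\T=0$. When $n=2$ and $d=1$, we have $|\nabla\T|\approx|\diver\T|$, so every generalized Carleson perturbation is covered.

One can also state a hypothesis that mentions no decomposition. Define the \emph{reduced disagreement}
\begin{equation}\label{defalpha}
\alpha(X):=\inf_{b,T}\ \sup_{B_X}|\A_1-b\A_0-T|\ \leq\ a(X),
\end{equation}
where $b$ runs over $\R$, and $T$ runs over the constant antisymmetric matrices if $d=n-1$ and is $0$ otherwise.

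\begin{Cor}\label{CorAlpha}
If $\alpha\in CM(M)$ and $\cL_1^*$ satisfies $(D_{q'})$, then \eqref{main} holds.
\end{Cor}

\begin{Cor}\label{CorStab}
Let the coefficients be as in Theorem \ref{ThMain}, or let $\alpha\in CM(M)$. Suppose that $\cL_0$ satisfies $(R_{q_0})$ for one exponent $q_0$.
\begin{enumerate}
\item For $1<q\leq q_0$, the operator $\cL_1$ satisfies $(R_q)$ if and only if $\cL_1^*$ satisfies $(D_{q'})$.
\item There is $q_1>1$ such that $\cL_1$ satisfies $(R_q)$ for $1<q\leq q_1$.
\item If $M$ is small enough, depending on $\Omega$, $\cL_0$, $\lambda$, and $q_0$, then one can take $q_1=q_0$.
\end{enumerate}
\end{Cor}

\begin{proof}
By Lemma \ref{LemDecomp}, we may assume that the coefficients are as in Theorem \ref{ThMain}. By Lemma \ref{LemExtra}, $\cL_0$ satisfies $(R_q)$ for $1<q\leq q_0$. So (1) follows from Theorems \ref{ThMain} and \ref{ThDFM}(ii). Next, $\cL_0^*$ satisfies $(D_{q_0'})$, and $\cL_1^*$ is a generalized Carleson perturbation of $\cL_0^*$. Hence (2) follows from (1) and Theorem \ref{ThFP}, and (3) follows from (1) and Lemma \ref{LemSmall}.
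\end{proof}

\subsection{An exact criterion}\label{SSflux}

Can (a)--(c) simply be removed from Theorem \ref{ThMain}? The answer is negative, and we can identify the obstruction exactly.

Let $\D=\bigcup_{j\in\mathbb Z}\D_j$ be a system of dyadic cubes on $\partial\Omega$ \cite{Chr}. A cube $Q\in\D_j$ has size $\ell(Q)=2^{-j}$, a center $x_Q$, and a parent $\wh Q$. We write $R\subseteq Q$ when $R$ is $Q$ or one of its descendants. For a large constant $C_0$, put
\begin{gather*}
W_Q=\{X\in\Omega:\ |X-x_Q|<C_0\ell(Q),\ \delta(X)>\ell(Q)/C_0\},\\
[\Phi]_Q=\Big(\ell(Q)^{-n}\int_{W_Q}|\Phi|^2\,dX\Big)^{1/2}.
\end{gather*}
Grouping the terms of a Whitney partition of unity gives non-negative functions $\theta_Q\in C_0^\infty(W_Q)$ with $\sum_Q\theta_Q=1$ in $\Omega$ and $|\nabla\theta_Q|\lesssim1/\ell(Q)$. Then $\chi_Q:=\sum_{R\subseteq Q}\theta_R$ is a smooth substitute for the indicator of the tent over $Q$.

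The \emph{flux} and the \emph{residual} of a vector field $\Phi$ are
\[
\phi_Q(\Phi)=\frac1{\sigma(Q)}\int_\Omega\Phi\cdot\nabla\chi_Q\,dm,\qquad
\rho_Q(\Phi)=\sup_\psi\frac1{\sigma(Q)}\Big|\int_\Omega\Phi\cdot\nabla\psi\,dm\Big|.
\]
The supremum is over $\psi\in W^{1,2}$ with compact support in $W_Q$ and $\|\psi\|_\infty+\ell(Q)[\nabla\psi]_Q\leq1$. Thus $\rho(\Phi)=0$ when $\diver(w\Phi)=0$. The first integral converges if $\wt N(\Phi)\in L^q$ or if $\Phi$ is bounded; see \eqref{fluxbound}.

For a sequence $c=(c_Q)$, let $c_j$ be the function equal to $c_Q$ on each $Q\in\D_j$, and set
\[
\dot c_Q=c_Q-c_{\wh Q},\qquad \|c\|_{p,r}=\big\|\,\|(c_j)_j\|_{\ell^r}\big\|_p.
\]
We abbreviate $E(\Phi)=\|\wt N(\Phi)\|_q+\|\rho(\Phi)\|_{q,2}$. The next theorem, from which the others are derived, says when an approximate solution can be corrected.

\begin{Th}\label{ThFlux}
Suppose that $\cL^*$ satisfies $(D_{q'})$. Let $U\in C(\overline\Omega)\cap W^{1,2}_{loc}(\Omega)$ tend to $0$ at infinity and have boundary values $f\in C_c(\partial\Omega)$. If $\Phi=\A\nabla U$ satisfies $E(\Phi)<\infty$, then
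\[
\|\wt N(\nabla u_f)\|_q+E(\Phi)\approx\|\dot\phi(\Phi)\|_{q,2}+E(\Phi).
\]
In particular, one side is finite exactly when the other is.
\end{Th}

A sequence $\beta$ is \emph{Carleson}, with constant $M$, if $\sum_{R\subseteq Q}\beta_R^2\sigma(R)\leq M\sigma(Q)$ for all $Q$.

\begin{Th}\label{ThExact}
Let $\cL_1$ be any generalized Carleson perturbation of $\cL_0$, and suppose that $\cL_1^*$ satisfies $(D_{q'})$.
\begin{enumerate}[label=(\roman*)]
\item If $f\in C_c(\partial\Omega)$ and $N_0:=(1+M^{1/2})\|\wt N(\nabla u_{0,f})\|_q$ is finite, then
\[
\|\wt N(\nabla u_{1,f})\|_q+N_0\approx\|\dot\phi(\T\nabla u_{0,f})\|_{q,2}+N_0.
\]
\item If $\Omega=\R^n_+$ and $\cL_0$ satisfies $(R_q)$, then $\cL_1$ satisfies $(R_q)$ if and only if the sequences $\dot\phi(\T e_i)$, $1\leq i\leq n$, are Carleson.
\end{enumerate}
\end{Th}

The condition in (ii) involves $\T$ alone. It can fail, and the symmetric constant matrices cannot be added to the infimum in \eqref{defalpha} either.

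\begin{Th}\label{ThCounter}
Let $\Omega=\R^n_+=\{(x,t):t>0\}$, $n\geq3$, and let $0<\epsilon<1$. There are pairs of operators of each of the following two types such that, for every $q\in(1,\infty)$, $\cL_0$ satisfies $(R_q)$ and $\cL_1^*$ satisfies $(D_{q'})$, but $\cL_1$ does not satisfy $(R_q)$.
\begin{enumerate}[label=(\roman*)]
\item $\A_0=I$ and $\A_1=I+\T$, where $\T$ is smooth and antisymmetric, $|\T|\leq C\epsilon$, and $t|\diver\T|\leq C\epsilon\,\1_{t<1/2}/|\log t|$.
\item $\A_0$ is symmetric and $\A_1=\A_0+\epsilon\,e_2\otimes e_2$.
\end{enumerate}
\end{Th}

Example (i) is a generalized Carleson perturbation of the Laplacian with arbitrarily small norm. It satisfies (c) once the exponent $1/2$ on the average is replaced by any larger one, so that exponent is optimal.

An example in which the Dirichlet problem is solvable and the regularity problem is not was obtained in a rough domain by Gallegos \cite{Gal}. Our proofs use Harnack chains, and we make no claim for domains without them.

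\subsection{Plan of the article}

As in \cite{KP95} and \cite{DFM}, we argue by duality against a solution $v$ of the adjoint equation. Those articles bound $\int(\A_1-\A_0)\nabla u_0\cdot\nabla v\,dm$ with absolute values inside the integral. Here the difference is not small, so we need cancellation, in the spirit of Dahlberg's bilinear estimate \cite{Dah2}. No second derivatives of $u_0$ are available. What replaces them is that the fluxes of a divergence free field form a martingale for $\sigma$, while $v$ is close to a martingale for the elliptic measure.

Section \ref{Stools} collects the tools, and Section \ref{Sflux} studies fluxes. Theorem \ref{ThFlux} is proved in Section \ref{Sproof}, the perturbation results in Section \ref{Spert}, and Theorem \ref{ThCounter} in Section \ref{Scounter}. The appendix contains the two lemmas on exponents used in Corollary \ref{CorStab}.

The notation $A\lesssim B$ means $A\leq CB$, and $A\approx B$ means $A\lesssim B\lesssim A$. Unless the proof concerns a qualitative statement, these constants do not depend on $M$. The letter $\eta$ is a positive exponent that may decrease from line to line.

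\section{The elliptic theory and the dyadic tools}\label{Stools}

\subsection{The basic elliptic theory}

We take the following facts from \cite[Sections 2 and 3]{DFM} and \cite{DaFM}. Solutions satisfy the Caccioppoli, Moser, and Harnack inequalities. A bounded solution in $B(x,r)\cap\Omega$ that vanishes on $\Delta(x,r)$ is at most $C(|X-x|/r)^\eta$ times its supremum. The quotient of two positive such solutions is comparable to a constant in $B(x,r/2)$. Its oscillation in $B(x,s)$, $s<r/8$, is at most $C(s/r)^\eta$ times that constant.

Let $G$ be the Green function of $\cL$, so that $G(\cdot,Y)$ solves $\cL$ and $G(X,\cdot)$ solves $\cL^*$ away from the pole. \emph{We write $\omega^Y$ for the elliptic measure of $\cL^*$.} There are a positive solution $G^\infty$ of $\cL$ vanishing on $\partial\Omega$ and a doubling measure $\omega$, both with pole at infinity, such that
\begin{equation}\label{Riesz}
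\begin{split}
\int\A\nabla G^\infty\cdot\nabla\varphi\,dm&=-\int\varphi\,d\omega,\\
\int\A\nabla G(\cdot,Y)\cdot\nabla\varphi\,dm&=-\int\varphi\,d\omega^Y
\end{split}
\end{equation}
for $\varphi\in C_0^\infty(\R^n\setminus\{Y\})$. For $Y\notin B(x,2r)$, we have
\begin{equation}\label{CFMS}
\omega(\Delta(x,r))\approx r^{d-1}G^\infty(X_{x,r}),\qquad \omega^Y(\Delta(x,r))\approx r^{d-1}G(X_{x,r},Y).
\end{equation}
The operator $\cL^*$ satisfies $(D_{q'})$ if and only if $d\omega=k\,d\sigma$ with $k$ in the reverse H\"older class $RH_q(\sigma)$.

We need the classical estimates on the kernel function in the following form.

\begin{Lemma}\label{LemKernel}
The function $K(Y,X)=G(X,Y)/G^\infty(X)$ extends continuously to $X\in\partial\Omega$, and $d\omega^Y=K(Y,\cdot)\,d\omega$. If $x\in\partial\Omega$, $R=|Y-x|$, $X\in\overline\Omega$, and $|X-x|\leq R/10$, then
\begin{gather*}
K(Y,x)\lesssim P(Y,x):=\frac{(\delta(Y)/R)^\eta}{\omega(\Delta(x,R))},\\
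|K(Y,X)-K(Y,x)|\lesssim\Big(\frac{|X-x|}{R}\Big)^\eta P(Y,x).
\end{gather*}
\end{Lemma}

\begin{proof}
The estimate on quotients gives the extension, and also the second inequality with $K(Y,x)$ in place of $P(Y,x)$. Together with \eqref{CFMS}, it gives $K(Y,x)\approx\omega^Y(\Delta(x,R/4))/\omega(\Delta(x,R/4))$. The numerator is $O((\delta(Y)/R)^\eta)$ by H\"older continuity at the boundary.

To identify the density, let $\varphi\geq0$ be supported in a small ball around $x$ on which $|K(Y,\cdot)-K(Y,x)|\leq\epsilon$. There, each function $H=\epsilon G^\infty\pm(G(\cdot,Y)-K(Y,x)G^\infty)$ is a non-negative solution vanishing on $\partial\Omega$. Testing with $\varphi\min\{H/s,1\}$ and letting $s\to0$ gives $\int\A\nabla H\cdot\nabla\varphi\,dm\leq0$. By \eqref{Riesz},
\[
\Big|\int\varphi\,d\omega^Y-K(Y,x)\int\varphi\,d\omega\Big|\leq\epsilon\int\varphi\,d\omega.\qedhere
\]
\end{proof}

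Since $\omega(\Delta(x,R))\to\infty$ as $R\to\infty$, the lemma, applied to the adjoint, shows that $u_f$ tends to $0$ at infinity for $f\in C_c(\partial\Omega)$.

For $0\leq h\in C_0^\infty(\Omega)$, $h\not\equiv0$, put $V_h(Y)=\int G(X,Y)h(X)\,dX$. This function is positive and continuous, it tends to $0$ at $\partial\Omega$ and at infinity, and $\int\A\nabla\varphi\cdot\nabla V_h\,dm=\int h\varphi\,dX$ for compactly supported $\varphi\in W^{1,2}(\Omega)$. If $h\leq\ell^{-n}$ is supported in a Whitney region of size $\ell$, the pointwise bounds on $G$ in \cite{DaFM} give
\begin{equation}\label{Vbound}
V_h\lesssim\ell^{1-d}.
\end{equation}

\begin{Lemma}\label{LemRep}
Let $U\in C(\overline\Omega)\cap W^{1,2}_{loc}(\Omega)$ tend to $0$ at infinity and have boundary values $f\in C_c(\partial\Omega)$. If $|\nabla U||\nabla V_h|\in L^1(m)$, then
\[
\int(u_f-U)h\,dX=-\int\A\nabla U\cdot\nabla V_h\,dm.
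\]
\end{Lemma}

\begin{proof}
Write $z=u_f-U$ and $V=V_h$. Let $\Theta$ be smooth and convex, with $\Theta=0$ on $(-\infty,s]$ and $\Theta'=1$ on $[2s,\infty)$. Then $\Theta(V)$ and $\Theta'(V)$ have compact support in $\Omega$. The equations for $u_f$ and $V$ give
\begin{align*}
-\int\Theta'(V)\A\nabla U\cdot\nabla V\,dm&=\int\A\nabla z\cdot\nabla\Theta(V)\,dm\\
&=\int zh\,\Theta'(V)\,dX-\int z\,\Theta''(V)\A\nabla V\cdot\nabla V\,dm.
\end{align*}
Also $\int\Theta''(V)\A\nabla V\cdot\nabla V\,dm=\int h\,\Theta'(V)\,dX\leq\int h\,dX$. So the last term is at most $\sup_{\{V\leq2s\}}|z|\int h\,dX$ in absolute value. This tends to $0$ with $s$, and dominated convergence finishes the proof.
\end{proof}

\subsection{Sequences indexed by dyadic cubes}

Let $\M$ and $\M_\omega$ be the uncentered maximal operators for $\sigma$ and $\omega$, and let $\M_rg=\M(|g|^r)^{1/r}$. Let $\E_j$ be the conditional expectation on $\D_j$ with respect to $\sigma$. The cubes have small boundaries \cite{Chr}:
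\begin{equation}\label{smallbdry}
\sigma\{x\in Q:\dist(x,\partial\Omega\setminus Q)\leq s\,\ell(Q)\}\lesssim s^\eta\sigma(Q)\qquad\text{for }s>0.
\end{equation}

We take $C_0$ so large that $|W_Q|\approx\ell(Q)^n$ and $\|[\Phi]\|_{q,\infty}\approx\|\wt N(\Phi)\|_q$. We define $W_Q^*$ and $[\Phi]_Q^*$ in the same way with a larger constant. We choose it so that $W_Q^*$ contains, with room to spare, Harnack chains joining any two points in the regions of $Q$ and of its children. Then $[\Phi]^*_Q$ is controlled by the sum of $[\Phi]_R$ over boundedly many nearby cubes of comparable size. By the Fefferman--Stein inequality, the star changes the norms $\|[\Phi]\|_{p,2}$ and $\|[\Phi]\|_{p,\infty}$ by a bounded factor only.

We shall often use
\begin{equation}\label{pairing}
\begin{split}
\int|\Phi||\Psi|\,dm&\lesssim\sum_Q\sigma(Q)[\Phi]_Q\,\ell(Q)[\Psi]_Q,\\
\sum_Q\sigma(Q)|c_Q\tilde c_Q|&\leq\|c\|_{p,r}\|\tilde c\|_{p',r'}.
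\end{split}
\end{equation}
If $\varphi\in CM(M)$, then $[\varphi]^*$ is Carleson with constant $CM$. If $\beta$ is Carleson with constant $M$, the dyadic form of the Carleson inequality of \cite{CV} reads
\begin{equation}\label{Carleson}
\|\beta c\|_{p,2}\lesssim M^{1/2}\|c\|_{p,\infty}.
\end{equation}

\begin{Lemma}\label{LemSmallSets}
Let $0\leq\tau_j\leq1$ and $\E_j\tau_j\leq s$. The maps $(h_j)\mapsto(\E_j(\tau_jh_j))$ and $(h_j)\mapsto(\tau_j\E_jh_j)$ have norm $O(s^\eta)$ on $L^p(\sigma;\ell^2)$. The first also has norm $O(s^\eta)$ on $L^p(\sigma;\ell^\infty)$.
\end{Lemma}

\begin{proof}
For $1<r<\min\{p,2\}$, H\"older's inequality gives $|\E_j(\tau_jh_j)|\lesssim s^{1/r'}\M_rh_j$. Apply the Fefferman--Stein inequality. The second map is the adjoint of the first.
\end{proof}

\subsection{Consequences of the Dirichlet problem}\label{SSweights}

Assume that $\cL^*$ satisfies $(D_{q'})$, and let $q'\leq p<\infty$. The condition $k\in RH_q(\sigma)$ says that $1/k\in A_{q'}(\omega)\subset A_p(\omega)$, and equivalently that $k^{q-1}\in A_q(\omega)$. By the weighted theory on the doubling space $(\partial\Omega,\omega)$, the operator $\M_\omega$ is bounded on $L^p(\sigma)$ and on $L^p(\sigma;\ell^2)$, and
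\begin{equation}\label{dualmax}
\|k\,\M_\omega(g/k)\|_q\lesssim\|g\|_q.
\end{equation}
Put $a_Q=a_Q(g)=\fint_Qg\,d\omega$. The weighted inequality for the martingale square function \cite{GW,BL} gives
\begin{equation}\label{square}
\|\dot a(g)\|_{p,2}\approx\|g\|_p.
\end{equation}
By Gehring's lemma, $\omega(Q)/\omega(S)\lesssim(\sigma(Q)/\sigma(S))^{\eta+1/q'}$ for $Q\subseteq S$. Hence, for $g=\1_Q$,
\begin{equation}\label{indicator}
\sum_j\|\dot a_j\|_p\lesssim\sum_{S\supseteq Q}\frac{\omega(Q)}{\omega(S)}\,\sigma(S)^{1/p}\lesssim\sigma(Q)^{1/p}.
\end{equation}

Finally, put $k_Q=\omega(Q)/\sigma(Q)$ and $\kappa_Q=k_Q/k_{\wh Q}-1$. Then
\begin{equation}\label{kappa}
\kappa\text{ is a Carleson sequence.}
\end{equation}
This is due to \cite{FKP} and \cite{Buc}, and the proof is short. By doubling, $1+\kappa_R\approx1$, so $\kappa_R^2\lesssim\kappa_R-\log(1+\kappa_R)$. Multiply by $\sigma(R)$ and sum over the strict descendants of $Q$ down to generation $j$. The linear terms cancel and the logarithms telescope. What remains is
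\[
\int_Q\log(k_Q/\E_jk)\,d\sigma\leq\int_Q\log(k_Q/k)\,d\sigma\lesssim\sigma(Q),
\]
by Jensen's inequality and $k\in A_\infty(\sigma)$.

\section{Fluxes}\label{Sflux}

No operator appears in this section. Let $\partial(Q)$ be the family of cubes $R\subseteq Q$ with $\dist(R,\partial\Omega\setminus Q)\leq C_1\ell(R)$. We take $C_1$ large, so that $Q\in\partial(Q)$.

If $\nabla\chi_Q(X)\neq0$, then $X\in W_R\cap W_S$ for some $R\subseteq Q$ and some $S\not\subseteq Q$. The cubes $R$ and $S$ are close and of comparable size, so $R\in\partial(Q)$. Since $|\nabla\chi_Q|\lesssim1/\delta$, we obtain
\begin{equation}\label{fluxbound}
\frac1{\sigma(Q)}\int|\Phi||\nabla\chi_Q|\,dm\lesssim(\B[\Phi])_Q,\qquad(\B c)_Q:=\sum_{R\in\partial(Q)}\frac{\sigma(R)}{\sigma(Q)}|c_R|.
\end{equation}
By \eqref{smallbdry}, the cubes of $\partial(Q)$ that lie $i$ generations below $Q$ fill a proportion $O(2^{-i\eta})$ of $Q$. So $\B$ preserves bounded sequences. Applying Lemma \ref{LemSmallSets} for each $i$ and summing, we also get
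\begin{equation}\label{Bbounded}
\|\B c\|_{p,2}\lesssim\|c\|_{p,2},\qquad\|\B c\|_{p,\infty}\lesssim\|c\|_{p,\infty}.
\end{equation}
In particular, $\|\phi(\Phi)\|_{q,\infty}\lesssim\|\wt N(\Phi)\|_q$. Since $\chi_Q=\theta_Q+\sum_{\wh R=Q}\chi_R$, we also have
\begin{equation}\label{almostmart}
|\phi_j-\E_j\phi_{j+1}|\lesssim\rho_j.
\end{equation}

\begin{Lemma}\label{LemMart}
We have $\|\dot\phi(\Phi)\|_{q,2}\lesssim\|\wt N(\Phi)\|_q+\|\rho(\Phi)\|_{q,1}$.
\end{Lemma}

\begin{proof}
Fix $j_0$. The functions $\phi_j+\sum_{j_0\leq i<j}(\phi_i-\E_i\phi_{i+1})$, $j\geq j_0$, form a martingale for $\sigma$. By \eqref{almostmart}, it is dominated by $\sup_j|\phi_j|+C\sum_j\rho_j$, and its increments are $\dot\phi_{j+1}+O(\rho_j)$. Apply Burkholder's square function inequality \cite{Bur} and let $j_0\to-\infty$.
\end{proof}

\begin{Lemma}[Product rule]\label{LemProduct}
Let $b\in W^{1,2}_{loc}(\Omega)$ be bounded, and let $F$ be a vector field that is bounded or has $\wt N(F)\in L^q$. Put $b_Q=\fint_{W_Q}b$, $\beta=[\delta\nabla b]^*$, and $\Gamma=\B(\beta\,\B[F])$. Then
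\[
|\dot\phi_Q(bF)-b_Q\,\dot\phi_Q(F)|\lesssim\Gamma_Q+\Gamma_{\wh Q}.
\]
\end{Lemma}

\begin{proof}
Let $R\in\partial(Q)$. The Poincar\'e inequality along Harnack chains gives $[b-b_Q]_R\lesssim\sum_{R\subseteq S\subseteq Q}\beta_S$. Each such $S$ belongs to $\partial(Q)$ and has $R\in\partial(S)$. Therefore
\begin{align*}
\sigma(Q)|\phi_Q(bF)-b_Q\phi_Q(F)|&\lesssim\sum_{R\in\partial(Q)}\sigma(R)[F]_R[b-b_Q]_R\\
&\lesssim\sum_{S\in\partial(Q)}\beta_S\sum_{R\in\partial(S)}\sigma(R)[F]_R=\sigma(Q)\Gamma_Q.
\end{align*}
Use this for $Q$ and $\wh Q$, and note that $|b_Q-b_{\wh Q}||\phi_{\wh Q}(F)|\lesssim\beta_{\wh Q}(\B[F])_{\wh Q}\leq\Gamma_{\wh Q}$.
\end{proof}

Together with \eqref{Carleson} and \eqref{Bbounded}, the two lemmas give the following.

\begin{Cor}\label{CorProduct}
If $\diver(wF)=0$ and $\delta|\nabla b|\in CM(M)$, then
\[
\|\dot\phi(bF)\|_{q,2}\lesssim(\|b\|_\infty+M^{1/2})\|\wt N(F)\|_q.
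\]
\end{Cor}

\section{The proof of Theorem \ref{ThFlux}}\label{Sproof}

In this section $\cL^*$ satisfies $(D_{q'})$. A function $g$ on $\partial\Omega$ is \emph{simple} if it is a finite linear combination of indicators of dyadic cubes. Put
\[
v_g(Y)=\int g\,d\omega^Y,\qquad\Lambda_\Phi(g)=\int_\Omega\Phi\cdot\nabla v_g\,dm.
\]
Let $\|\Lambda_\Phi\|$ be the supremum of $|\Lambda_\Phi(g)|$ over simple $g$ with $\|g\|_{q'}\leq1$. The proof has three parts.
\begin{enumerate}
\item Lemma \ref{LemAdjoint}: the solution $v_g$ is close to the martingale $a(g)$.
\item Proposition \ref{PropLambda}: $\|\Lambda_\Phi\|+E(\Phi)\approx\|\dot\phi(\Phi)\|_{q,2}+E(\Phi)$.
\item Proposition \ref{PropRecon}: $\|\Lambda_\Phi\|\lesssim\|\wt N(\nabla u_f)\|_q\lesssim\|\Lambda_\Phi\|+\|\wt N(\Phi)\|_q$.
\end{enumerate}
Theorem \ref{ThFlux} is the combination of (2) and (3).

\subsection{Adjoint solutions and martingales}

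Define
\[
s_Q(g)=\sup_{W_Q^*}|v_g-a_Q(g)|.
\]
By the Caccioppoli inequality, $\ell(Q)[\nabla v_g]_Q\lesssim s_Q(g)$.

\begin{Lemma}\label{LemAdjoint}
Let $q'\leq p<\infty$, and let $g$ be simple, or Lipschitz with compact support. Then $\|s(g)\|_{p,2}\lesssim\|g\|_p$ and $\|s(g)\|_{p,1}<\infty$. Moreover, $\|s(\1_Q)\|_{p,1}\lesssim\sigma(Q)^{1/p}$.
\end{Lemma}

\begin{proof}
Write $g=\sum_ig_i$ with $g_i=\dot a_i(g)$. The series converges in $L^\infty$, so $s_j(g)\leq\sum_is_j(g_i)$. Fix $x\in Q\in\D_j$ and $Y\in W_Q^*$. Then $|Y-y|\approx2^{-j}+|x-y|$ for $y\in\partial\Omega$. Summing over annuli, we get for $t\geq0$
\begin{equation}\label{tail}
\int_{|y-x|\geq t}P(Y,y)|h(y)|\,d\omega(y)\lesssim(1+2^jt)^{-\eta}\M_\omega h(x).
\end{equation}

Suppose that $i>j$. Then $a_Q(g_i)=0$, and $g_i$ has $\omega$-mean zero on each cube of $\D_{i-1}$. By Lemma \ref{LemKernel}, $K(Y,\cdot)$ oscillates on such a cube by at most $C2^{-(i-j)\eta}P(Y,\cdot)$. So \eqref{tail} gives
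\[
s_j(g_i)\lesssim2^{-(i-j)\eta}\M_\omega g_i.
\]

Suppose that $i\leq j$, and let $R\in\D_i$ contain $x$. Then $g_i$ is constant on $R$, and
\[
v_{g_i}(Y)-a_Q(g_i)=\int_{\partial\Omega\setminus R}K(Y,y)\big(g_i(y)-g_i(x)\big)\,d\omega(y).
\]
Since $g_i$ is constant on the cubes of $\D_i$ and $\omega$ is doubling, $\M_\omega g_i$ is comparable to a constant on $R$. So \eqref{tail} gives
\[
s_j(g_i)\lesssim\tau_{i,j}\,\E_i(\M_\omega g_i),\qquad\tau_{i,j}(x)=\big(1+2^j\dist(x,\partial\Omega\setminus R)\big)^{-\eta}.
\]
By \eqref{smallbdry}, $\E_i\tau_{i,j}\lesssim2^{-(j-i)\eta}$ with a smaller $\eta$.

Lemma \ref{LemSmallSets} and the bounds on $\M_\omega$ now give, for each $l\in\mathbb Z$,
\[
\big\|(s_{i+l}(g_i))_i\big\|_{L^p(\sigma;\ell^2)}\lesssim2^{-|l|\eta}\|\dot a(g)\|_{p,2},\qquad\|s_{i+l}(g_i)\|_p\lesssim2^{-|l|\eta}\|g_i\|_p.
\]
Summing the first bound in $l$ and using \eqref{square}, we get $\|s(g)\|_{p,2}\lesssim\|g\|_p$. The second gives $\|s(g)\|_{p,1}\lesssim\sum_i\|g_i\|_p$. This sum is controlled by \eqref{indicator} when $g$ is simple. When $g$ is Lipschitz, the same argument handles $i\to-\infty$, and $\|g_i\|_p=O(2^{-i})$ as $i\to+\infty$.
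\end{proof}

By \eqref{pairing}, the integral $\Lambda_\Phi(g)$ converges absolutely whenever $\wt N(\Phi)\in L^q$.

\subsection{The functional $\Lambda_\Phi$ and the fluxes}

\begin{Prop}\label{PropLambda}
For every vector field with $E(\Phi)<\infty$,
\[
\|\Lambda_\Phi\|+E(\Phi)\approx\|\dot\phi(\Phi)\|_{q,2}+E(\Phi).
\]
\end{Prop}

\begin{proof}
\textbf{Step 1: A discrete formula.} Let $g$ be simple and $a=a(g)$. Since $a_R=\sum_{Q\supseteq R}\dot a_Q$, we have
\[
\nabla v_g=\sum_Q\nabla\big(\theta_Q(v_g-a_Q)\big)+\sum_Q\dot a_Q\nabla\chi_Q.
\]
We may integrate this against $\Phi$ term by term. Indeed, $\|s(g)\|_{q',1}$ and $\|\dot a\|_{q',1}$ are finite, and \eqref{pairing}, \eqref{fluxbound}, and \eqref{Bbounded} apply. The first sum contributes at most
\[
C\sum_Q\sigma(Q)\rho_Qs_Q(g)\lesssim\|\rho\|_{q,2}\|g\|_{q'}.
\]
The second contributes $\sum_Q\sigma(Q)\phi_Q\dot a_Q$.

Put
\[
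\mu_Q=\phi_Q-\frac{k_Q}{k_{\wh Q}}\phi_{\wh Q}=\dot\phi_Q-\kappa_Q\phi_{\wh Q}.
\]
For every $S$ we have $\sum_{\wh Q=S}\sigma(Q)k_Q\dot a_Q=0$, because $a$ is a martingale for $\omega$. So we can replace $\phi_Q$ by $\mu_Q$ in the second sum, and we obtain
\begin{equation}\label{discrete}
\Big|\Lambda_\Phi(g)-\sum_Q\sigma(Q)\mu_Q\dot a_Q\Big|\lesssim E(\Phi)\|g\|_{q'}.
\end{equation}
By \eqref{kappa} and \eqref{Carleson},
\begin{equation}\label{muphi}
\|\mu-\dot\phi\|_{q,2}\lesssim\|\phi\|_{q,\infty}\lesssim E(\Phi).
\end{equation}
With \eqref{square}, these two bounds give $\|\Lambda_\Phi\|\lesssim\|\dot\phi\|_{q,2}+E(\Phi)$.

\medskip

\textbf{Step 2: The converse.} Let $c$ be a finitely supported sequence with $\|c\|_{q',2}\leq1$. Put
\[
\bar c_S=\sum_{\wh Q=S}\frac{\omega(Q)}{\omega(S)}c_Q,\qquad g=\sum_Q(c_Q-\bar c_{\wh Q})\1_Q.
\]
Since $|\bar c_j|\lesssim\M_\omega c_{j+1}$, we have $\|\bar c\|_{q',2}\lesssim1$. The function $g$ is simple and $\dot a_Q(g)=c_Q-\bar c_{\wh Q}$, so $\|g\|_{q'}\lesssim1$ by \eqref{square}. By \eqref{almostmart},
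\[
\Big|\sum_{\wh Q=S}\sigma(Q)\mu_Q\Big|=\Big|\sum_{\wh Q=S}\sigma(Q)\phi_Q-\sigma(S)\phi_S\Big|\lesssim\sigma(S)\rho_S.
\]
Hence \eqref{discrete} gives
\begin{align*}
\Big|\sum_Q\sigma(Q)\mu_Qc_Q\Big|&\leq\Big|\sum_Q\sigma(Q)\mu_Q\dot a_Q\Big|+C\sum_S\sigma(S)\rho_S|\bar c_S|\\
&\lesssim\|\Lambda_\Phi\|+E(\Phi).
\end{align*}
By duality this bounds $\|\mu\|_{q,2}$, and \eqref{muphi} concludes the proof.
\end{proof}

\subsection{From $\Lambda_\Phi$ to the gradient}

\begin{Prop}\label{PropRecon}
Let $U$, $f$, and $\Phi=\A\nabla U$ be as in Theorem \ref{ThFlux}. Then
\[
\|\Lambda_\Phi\|\lesssim\|\wt N(\nabla u_f)\|_q\lesssim\|\Lambda_\Phi\|+\|\wt N(\Phi)\|_q.
\]
\end{Prop}

\begin{proof}
Write $u=u_f$ and $z=u-U$.

\medskip

\textbf{Step 1: The first inequality.} Assume that $\wt N(\nabla u)\in L^q$. The function $\operatorname{sgn}(z)(|z|-s)_+$ has compact support in $\Omega$, so it is a test function for $v_g$. Since $|\nabla z||\nabla v_g|\in L^1(m)$, letting $s\to0$ gives $\int\A\nabla z\cdot\nabla v_g\,dm=0$. Thus $\Lambda_\Phi=\Lambda_F$ with $F=\A\nabla u$. As $\rho(F)=0$, Proposition \ref{PropLambda} and Lemma \ref{LemMart} give $\|\Lambda_F\|\lesssim\|\wt N(F)\|_q$.

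\medskip

\textbf{Step 2: A Green potential is close to a multiple of $v_{\1_Q}$.} Fix $1<r<q$ and put
\[
\N=\sup_j[\Phi]_j,\qquad H=\M_r\N+k\,\M_\omega(\N/k).
\]
By \eqref{dualmax}, $\|H\|_q\lesssim\|\wt N(\Phi)\|_q$. Fix a cube $Q$ of size $\ell$ and a non-zero $h\in C_0^\infty(W_Q^*)$ with $0\leq h\leq\ell^{-n}$. Put
\[
c=\frac1{\omega(Q)}\int hG^\infty\,dX,\qquad Z=V_h-c\,v_{\1_Q}.
\]
By \eqref{CFMS}, $c\lesssim\ell^{1-d}$. We claim that
\begin{equation}\label{claimZ}
\int|\Phi||\nabla Z|\,dm\lesssim\sum_R\sigma(R)[\Phi]_R\,\ell(R)[\nabla Z]_R\lesssim\ell\fint_QH\,d\sigma.
\end{equation}
Let $B$ be a ball centered at $x_Q$, of radius comparable to $\ell$, such that $\frac1{10}B$ contains $Q\cup W_Q^*$. Put $\Delta_i=\Delta(x_Q,C2^i\ell)$ with $C$ large.

Consider first the cubes $R$ such that $W_R^*$ meets $B$. They lie in $\Delta_0$ and have $\ell(R)\lesssim\ell$. By \eqref{Vbound}, H\"older continuity at the boundary, and the Caccioppoli inequality,
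\[
\ell(R)[\nabla V_h]_R\lesssim\ell^{1-d}(\ell(R)/\ell)^\eta.
\]
By Lemma \ref{LemAdjoint} with $p=r'$, these cubes therefore contribute at most
\[
C\ell^{1-d}\int_{\Delta_0}\N\,\Big(1+\sum_js_j(\1_Q)\Big)\,d\sigma\lesssim\ell\Big(\fint_{\Delta_0}\N^r\,d\sigma\Big)^{1/r}\lesssim\ell\inf_Q\M_r\N.
\]

For $Y\notin B$, the choice of $c$ gives
\begin{multline*}
Z(Y)=\int\big(K(Y,X)-K(Y,x_Q)\big)h(X)G^\infty(X)\,dX\\
-c\int_Q\big(K(Y,y)-K(Y,x_Q)\big)\,d\omega(y).
\end{multline*}
If $W_R^*$ misses $B$, there is $i\geq0$ such that $|Y-x_Q|\approx2^i\ell$ on $W_R^*$ and $R\subset\Delta_i$. Lemma \ref{LemKernel} and the Caccioppoli inequality give
\[
\ell(R)[\nabla Z]_R\lesssim\ell^{1-d}\,2^{-i\eta}\,\frac{\omega(Q)}{\omega(\Delta_i)}\Big(\frac{\ell(R)}{2^i\ell}\Big)^\eta.
\]
So these cubes contribute at most
\[
C\ell\,k_Q\sum_{i\geq0}\frac{2^{-i\eta}}{\omega(\Delta_i)}\int_{\Delta_i}\N\,d\sigma\lesssim\ell\,k_Q\inf_Q\M_\omega(\N/k)\leq\ell\fint_Qk\,\M_\omega(\N/k)\,d\sigma.
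\]
This proves \eqref{claimZ}. It also shows that $|\Phi||\nabla V_h|\in L^1(m)$.

\medskip

\textbf{Step 3: The second inequality.} Assume that $\|\Lambda_\Phi\|<\infty$. Then $\Lambda_\Phi(g)=\int g\nu\,d\sigma$ for some $\nu$ with $\|\nu\|_q=\|\Lambda_\Phi\|$. By Lemma \ref{LemRep} and \eqref{claimZ},
\[
\Big|\int zh\,dX\Big|=\Big|c\,\Lambda_\Phi(\1_Q)+\int\Phi\cdot\nabla Z\,dm\Big|\lesssim\ell\fint_Q(|\nu|+H)\,d\sigma.
\]
Taking the supremum over $h$, we get the same bound for $\ell^{-n}\int_{W_Q^*}|z|$. Now cover $W_Q$ by boundedly many small balls. On each, apply the Caccioppoli and Moser inequalities to $u$ minus an average of $U$, and the Poincar\'e inequality to $U$. This yields
\[
[\nabla u]_Q\lesssim\ell^{-n-1}\int_{W_Q^*}|z|\,dX+[\nabla U]_Q^*\lesssim\fint_Q(|\nu|+H)\,d\sigma+[\Phi]_Q^*.
\]
Take the supremum over the cubes $Q$ that contain a given point, and use the boundedness of $\M$ on $L^q$.
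\end{proof}

\section{The proofs of the perturbation results}\label{Spert}

Let $\cL_1$ be a generalized Carleson perturbation of $\cL_0$. The sequence
\[
\beta_Q=[\delta\nabla b]_Q+[\delta w^{-1}\diver(w\T)]_Q+\sup_{W_Q}|\cC|
\]
is Carleson with constant $CM$. Let $\cL_0u_0=0$, and let $\psi\in W^{1,2}$ be bounded with compact support in $\Omega$. Testing the equation with $b\psi$ gives
\[
\int b\A_0\nabla u_0\cdot\nabla\psi\,dm=-\int\psi\,\A_0\nabla u_0\cdot\nabla b\,dm.
\]
By antisymmetry and approximation, every $u\in W^{1,2}_{loc}(\Omega)$ satisfies
\begin{equation}\label{antisym}
\int\T\nabla u\cdot\nabla\psi\,dm=-\int\psi\,\diver(w\T)\cdot\nabla u\,dX.
\end{equation}
These two identities show that
\begin{equation}\label{residual}
\rho_Q(\A_1\nabla u_0)\lesssim\beta_Q[\nabla u_0]_Q.
\end{equation}

\subsection{Uniform domains}

\begin{proof}[Proof of Theorem \ref{ThExact}(i)]
Apply Theorem \ref{ThFlux} with $\cL=\cL_1$ and $U=u_0=u_{0,f}$. Then
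\[
\Phi=b\,\A_0\nabla u_0+\T\nabla u_0+\cC\nabla u_0.
\]
By \eqref{residual} and \eqref{Carleson}, $E(\Phi)\lesssim N_0$. By Corollary \ref{CorProduct}, $\|\dot\phi(b\A_0\nabla u_0)\|_{q,2}\lesssim N_0$. By \eqref{fluxbound}, \eqref{Bbounded}, and \eqref{Carleson},
\[
\|\dot\phi(\cC\nabla u_0)\|_{q,2}\leq2\|\phi(\cC\nabla u_0)\|_{q,2}\lesssim\|\beta[\nabla u_0]\|_{q,2}\lesssim N_0.
\]
So $\|\dot\phi(\Phi)-\dot\phi(\T\nabla u_0)\|_{q,2}\lesssim N_0$, and the result follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThMain}]
We may assume that $N_0<\infty$. By Theorem \ref{ThExact}(i), it suffices to show that $\|\dot\phi(\T\nabla u_0)\|_{q,2}\lesssim N_0$. In case (a) there is nothing to prove.

In case (b), we have $w=1$ and
\[
\T\nabla u_0=\sum_{i<j}\T_{ij}\,(\partial_ju_0\,e_i-\partial_iu_0\,e_j).
\]
Each field in parentheses is divergence free, so Corollary \ref{CorProduct} applies.

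In case (c), put $\tau=[\delta w^{-1}\diver(w\T)]$. Then $\tau^{1/2}$ is Carleson with constant $CM^{1/2}$. By \eqref{antisym} and \eqref{Carleson},
\[
\|\rho(\T\nabla u_0)\|_{q,1}\lesssim\big\|\tau^{1/2}[\nabla u_0]^{1/2}\big\|_{2q,2}^2\lesssim M^{1/2}\|\wt N(\nabla u_0)\|_q,
\]
and Lemma \ref{LemMart} applies.
\end{proof}

Corollary \ref{CorAlpha} follows from Theorem \ref{ThMain} and the next lemma.

\begin{Lemma}\label{LemDecomp}
If $\alpha\in CM(M)$, then $\cL_1$ is a generalized Carleson perturbation of $\cL_0$ that satisfies (a) or (b), with $M$ multiplied by a constant and with a smaller $\lambda$.
\end{Lemma}

\begin{proof}
Cover $\Omega$ by balls $B_i=B(X_i,\delta(X_i)/100)$ whose doubles have bounded overlap. Let $\zeta_i\in C_0^\infty(2B_i)$ be a partition of unity with $\delta|\nabla\zeta_i|\lesssim1$, and put $\alpha_i=\inf_{B_i}\alpha$. We have $2B_i\subset B_X$ for $X\in B_i$. So there are admissible constants $b_i,T_i$ with $|\A_1-b_i\A_0-T_i|\leq\alpha_i$ on $2B_i$. If $\alpha_i>\lambda/2$, we take $(b_i,T_i)=(1,0)$ instead, and the error is still $O(\alpha_i)$.

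Since $T_i\xi\cdot\xi=0$, ellipticity gives $b_i\approx1$, and then $|T_i|\lesssim1$. If $2B_i$ meets $2B_j$, then $|(b_i-b_j)\A_0+T_i-T_j|\lesssim\alpha_i+\alpha_j$ on the intersection. In the same way, this gives $|b_i-b_j|+|T_i-T_j|\lesssim\alpha_i+\alpha_j$.

Put $b=\sum b_i\zeta_i$, $\T=\sum T_i\zeta_i$, and $\cC=\A_1-b\A_0-\T$. Then
\[
\delta|\nabla b|+\delta|\nabla\T|+|\cC|\lesssim\sum_i\alpha_i\1_{2B_i}.
\]
The Carleson bounds follow from $\alpha_i^2|B_i|\leq\int_{B_i}\alpha^2$.
\end{proof}

\subsection{The half-space}

\begin{proof}[Proof of Theorem \ref{ThExact}(ii)]
Constants may depend on $M$ in this proof. Let $f$ be Lipschitz with compact support, and let $u_0=u_{0,f}$. Let $U$ be a Lipschitz extension of $f$, smooth in $\Omega$, such that
\[
J:=\|\wt N(\nabla u_0)\|_q+\|\wt N(\nabla U)\|_q+\|[\delta\nabla^2U]\|_{q,2}<\infty.
\]
The function $z=u_0-U$ vanishes on the boundary. Telescoping its averages gives $[z]_Q\lesssim\sum_{x\in R\subseteq Q}\ell(R)[\nabla z]_R^*$ for $x\in Q$. Hence $\|[z/\delta]\|_{q,\infty}\lesssim J$.

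Apply \eqref{antisym} with $u=\chi_Q$, and with $\psi$ equal to $z$ times a cut-off that vanishes near the boundary. The cut-off can be removed, because $\int\delta^{-1}|z||\nabla\chi_Q|\,dX<\infty$ by \eqref{fluxbound}. We get
\[
\int\T\nabla z\cdot\nabla\chi_Q\,dX=\int z\,\diver\T\cdot\nabla\chi_Q\,dX.
\]
Thus $|\phi(\T\nabla z)|\lesssim\B(\beta[z/\delta])$, and $\|\phi(\T\nabla z)\|_{q,2}\lesssim J$.

Next write $\T\nabla U=\sum_i\partial_iU\,\T e_i$, and apply Lemma \ref{LemProduct} with the scalar $\partial_iU$ and the bounded field $\T e_i$. Altogether,
\begin{equation}\label{freeze}
\Big\|\Big(\dot\phi_Q(\T\nabla u_0)-\sum_i(\partial_iU)_Q\,\dot\phi_Q(\T e_i)\Big)_Q\Big\|_{q,2}\lesssim J.
\end{equation}

Suppose that the sequences $\dot\phi(\T e_i)$ are Carleson. Take $U(\cdot,t)=\varphi_t*f$ for a standard mollifier $\varphi$. Then $\nabla U$ and $t\nabla^2U$ are convolutions of $\nabla f$ with smooth compactly supported kernels, and the kernels for $t\nabla^2U$ have mean zero. By $(R_q)$ for $\cL_0$ and Littlewood--Paley theory, $J\lesssim\|\nabla f\|_q\approx\|f\|_{\dot W^{1,q}}$. Now \eqref{freeze}, \eqref{Carleson}, and part (i) give $(R_q)$ for $\cL_1$.

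Conversely, suppose that $\cL_1$ satisfies $(R_q)$. Fix $Q$ and $i$, and take
\[
U(X)=\big((X-x_Q)\cdot e_i\big)\,\zeta\big((X-x_Q)/\ell(Q)\big),
\]
where $\zeta\in C_0^\infty(\R^n)$ equals $1$ on a large ball. Let $f$ be its trace. Then $J+\|f\|_{\dot W^{1,q}}\lesssim\sigma(Q)^{1/q}$, and $\nabla U=e_i$ on $W_R$ for all $R\subseteq Q$. Part (i) and \eqref{freeze} give
\[
\fint_Q\Big(\sum_{R\subseteq Q}|\dot\phi_R(\T e_i)|^2\1_R\Big)^{q/2}d\sigma\lesssim1.
\]
This holds for every $Q$, so the John--Nirenberg lemma for dyadic sequences lets us replace the exponent $q/2$ by $1$.
\end{proof}

\section{The proof of Theorem \ref{ThCounter}}\label{Scounter}

We use the standard dyadic cubes of $\R^{n-1}$. The Laplacian satisfies $(R_q)$ for all $q$. If $t$ solves $\cL$, then \eqref{CFMS} gives $k\approx1$, so $\cL^*$ satisfies $(D_{q'})$ for all $q$.

\subsection{An antisymmetric perturbation}

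Let $\zeta:\R\to[0,1]$ be smooth, with $\zeta=1$ on $(-\infty,5/4]$ and $\zeta=0$ on $[3/2,\infty)$. For $j\geq1$, put $N_j=2^j$, $\xi_j=2\pi\,2^{N_j}$, and
\[
h_j=\xi_j^{-1}e^{-\xi_jt}\sin(\xi_jx_2),\qquad\zeta_j(t)=\zeta\Big(\frac{\log_2(1/t)}{N_j}\Big).
\]
Define
\[
F=\epsilon\sum_{j\geq1}\zeta_j\nabla h_j,\qquad\T=F\otimes e_1-e_1\otimes F.
\]
We have $|\nabla h_i|=e^{-\xi_it}$. If $\zeta_j(t)\neq0$ and $i>j$, then $\xi_it\geq2^{N_i/4}$. Hence $F$ is smooth in $\Omega$ and $|F|\lesssim\epsilon$.

The functions $h_j$ are harmonic, so $\diver F=\epsilon\sum_j\zeta_j'\,\partial_th_j$. The functions $\zeta_j'$ have disjoint supports, on which $t|\zeta_j'|\lesssim1/N_j\approx1/|\log t|$. Since $F$ does not depend on $x_1$ and $F\cdot e_1=0$, we have
\[
\T e_1=F,\qquad\diver\T=(\diver F)e_1,\qquad\cL_1=-\Delta-(\diver F)\partial_1.
\]
This gives the stated bound on $\diver\T$, and shows that $t$ solves $\cL_1$.

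Let $Q\in\D_{N_j}\cup\D_{N_j+1}$, and let $j\to\infty$. The field $\nabla\chi_Q$ is supported in $\{t\leq C2^{-N_j}\}$. Its $L^1$ norm is $O(\sigma(Q))$, and the region $t<2^{-5N_j/4}$ accounts for only $o(\sigma(Q))$ of it. In the remaining region, $F=\epsilon\nabla h_j+o(1)$. Since $\chi_Q$ has trace $\1_Q$, Green's formula gives, uniformly in $Q$,
\[
\phi_Q(F)=\epsilon\,\phi_Q(\nabla h_j)+o(1)=\epsilon\fint_Q\sin(\xi_jx_2)\,dx+o(1).
\]
The last average is $0$ on $\D_{N_j}$ and $\pm2/\pi$ on $\D_{N_j+1}$. So $|\dot\phi_Q(\T e_1)|\geq\epsilon/2$ for all cubes of infinitely many generations. This sequence is not Carleson, and Theorem \ref{ThExact}(ii) shows that $(R_q)$ fails for every $q$.

\subsection{A constant symmetric perturbation}

Take a non-zero $\psi\in C_0^\infty((1,2))$ with $\psi\geq0$, and put
\[
H(x_2,t)=\sum_{j\geq1}4^{-j}\psi(4^jt)\cos(4^jx_2),\qquad S(X)=X+He_1.
\]
The map $S$ is a bi-Lipschitz, volume preserving bijection of $\R^n_+$ that fixes the boundary. So it preserves $(R_q)$ and $(D_{q'})$. Let $\A_0=(DS)^{-1}(DS)^{-T}$ and $\A_1=\A_0+\epsilon\,e_2\otimes e_2$. The change of variables $S$ turns $\A_0$ into $I$, and it turns $\A_1$ into
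\[
\A=I+\epsilon\,\vec p\otimes\vec p,\qquad\vec p=e_2+(\partial_2H)e_1.
\]
The function $t$ solves $\cL=-\diver(\A\nabla)$. It remains to disprove $(R_q)$ for $\cL$.

A function $u=x_1+z(x_2,t)$ solves $\cL$ when $(1+\epsilon)\partial_2^2z+\partial_t^2z=-\epsilon\,\partial_2^2H$. We take
\[
z=\sum_{j\geq1}4^{-j}Z(4^jt)\cos(4^jx_2),
\]
where $Z''-(1+\epsilon)Z=\epsilon\psi$ and $Z(0)=Z(\infty)=0$. Then $Z$ decays exponentially, $Z'(0)=-\epsilon\int e^{-s\sqrt{1+\epsilon}}\psi(s)\,ds\neq0$, and
\[
\frac{z(x_2,t)}t=Z'(0)\sum_{4^jt\leq1}\cos(4^jx_2)+O(1).
\]
The sum is lacunary, so its norm in $L^1(0,2\pi)$ tends to infinity as $t\to0$.

Let $f\in C_0^\infty(\R^{n-1})$ equal $x_1$ on a large ball. The solution $u_f-u$ vanishes on that ball. By the maximum principle and comparison with the solution $t$, we have $|u_f-u|\lesssim t$ on $[0,2\pi]^{n-1}\times(0,1)$. So $(u_f(\cdot,t)-f)/t$ is unbounded in $L^1([0,2\pi]^{n-1})$. On the other hand, the Moser inequality and telescoping give
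\[
|u_f(x,t)-f(x)|\lesssim t\sup_{Q\ni x}[\nabla u_f]_Q^*.
\]
Hence $\wt N(\nabla u_f)\notin L^q$ for every $q$. \qed

\appendix

\section{Two lemmas on the range of exponents}

The first lemma is due to Kenig and Pipher \cite{KP93} in smooth domains, and to Gallegos, Mourgoglou, and Tolsa \cite{GMT} in rough domains of codimension 1. It is left open in \cite[Remark 1.7]{DFM}. Our proof for arbitrary $d$ uses atoms, as theirs do.

\begin{Lemma}\label{LemExtra}
If $\cL$ satisfies $(R_p)$, then it satisfies $(R_q)$ for $1<q<p$.
\end{Lemma}

\begin{proof}
By Theorem \ref{ThDFM}(ii), $\cL^*$ satisfies $(D_{p'})$. So $\M_\omega$ is bounded on $L^{q'}(\sigma)$.

\medskip

\textbf{Step 1: Atoms.} Let $a$ be $1$-Lipschitz and supported in $\Delta=\Delta(x,r)$. Then $|a|\lesssim r$ and $\|a\|_{\dot W^{1,p}}\lesssim\sigma(\Delta)^{1/p}$. If $|X-x|\approx2^lr$ with $l$ large, then
\[
|u_a(X)|\lesssim r^dG(X,X_{x,r})\lesssim\sigma(\Delta)\,\frac{2^{-l\eta}}{\omega(2^l\Delta)}\,G^\infty(X).
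\]
The first bound is \eqref{CFMS} for the elliptic measure of $\cL$. The second follows from Lemma \ref{LemKernel} and the Harnack inequality. Since $G^\infty\approx\ell(Q)k_Q$ on $W_Q^*$, the Caccioppoli inequality shows that every cube satisfies $[\nabla u_a]_Q\lesssim\fint_QH_a\,d\sigma$, where
\[
H_a=\1_{C\Delta}\sup_j[\nabla u_a]_j+\sigma(\Delta)\sum_{l\geq0}2^{-l\eta}\,\frac{k\,\1_{2^l\Delta}}{\omega(2^l\Delta)}.
\]
By $(R_p)$ and H\"older's inequality, every $g\geq0$ satisfies
\begin{equation}\label{atom}
\int H_a\,g\,d\sigma\lesssim\int_\Delta(\M_{p'}g+\M_\omega g)\,d\sigma.
\end{equation}

\textbf{Step 2: General data.} Let $f\not\equiv0$ be Lipschitz with compact support, and put
\[
f^\sharp(x)=\sup_{\Delta(y,r)\ni x}\frac1r\fint_{\Delta(y,r)}\Big|f-\fint_{\Delta(y,r)}f\,d\sigma\Big|\,d\sigma.
\]
This function is bounded, positive, and lower semicontinuous, and it tends to $0$ at infinity. It satisfies $\|f^\sharp\|_q\lesssim\|f\|_{\dot W^{1,q}}$ and $|f(x)-f(y)|\lesssim|x-y|(f^\sharp(x)+f^\sharp(y))$.

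Let $O_j=\{f^\sharp>2^j\}$, and let $f_j$ be a $C2^j$-Lipschitz function equal to $f$ outside $O_j$. Then $f_j=f$ for large $j$, and we can take $f_j=0$ for very negative $j$. Multiply $f_{j+1}-f_j$ by a Whitney partition of unity of $O_j$. We obtain a uniformly convergent sum $f=\sum_{j,i}C2^ja_{j,i}$. Each $a_{j,i}$ is $1$-Lipschitz and supported in a ball contained in $O_j$, and for fixed $j$ these balls have bounded overlap.

By Step 1, $\sup_j[\nabla u_f]_j\lesssim\M H$ with $H=\sum_{j,i}2^jH_{a_{j,i}}$. By \eqref{atom} and $q'>p'$,
\[
\int Hg\,d\sigma\lesssim\sum_j2^j\int_{O_j}(\M_{p'}g+\M_\omega g)\,d\sigma\lesssim\|f^\sharp\|_q\|g\|_{q'}.\qedhere
\]
\end{proof}

The second lemma extends to generalized perturbations the small constant theorem that goes back to \cite{Dah}.

\begin{Lemma}\label{LemSmall}
Let $\cL_1$ be a generalized Carleson perturbation of $\cL_0$, and let $\cL_0^*$ satisfy $(D_{q_0'})$. If $M$ is small enough, depending on $\Omega$, $\cL_0$, $\lambda$, and $q_0$, then $\cL_1^*$ satisfies $(D_{q_0'})$.
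\end{Lemma}

\begin{proof}
Assume that $M\leq1$. By Theorem \ref{ThFP}, $\cL_1^*$ satisfies $(D_{q_1'})$ for some $q_1\in(1,q_0]$ that does not depend on $M$. Suppose that it satisfies $(D_{q'})$ for some $q\in[q_1,q_0]$, with any constant. We shall bound the $RH_q$ constant of its elliptic measure independently of $q$. Gehring's lemma then raises $q$ by a fixed amount, and we reach $q_0$ in finitely many steps.

Fix $Q$, and take $h\in C_0^\infty(W_Q)$ with $0\leq h\leq\ell(Q)^{-n}$ and $\int h\approx1$. Let $\omega_i^X$ be the elliptic measure of $\cL_i^*$, and let $k_i^h$ be the density of $\int h(X)\omega_i^X\,dX$ with respect to $\sigma$. Property $(D_{q'})$ for $\cL_i^*$ implies
\begin{equation}\label{kh}
\|k_i^h\|_q\leq C_i\,\sigma(Q)^{-1/q'}\qquad\text{for all }Q.
\end{equation}
Conversely, \eqref{kh} bounds the $RH_q$ constant in terms of $C_i$, by the Harnack inequality and a change of pole. In particular, $\|k_1^h\|_q<\infty$.

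Let $V$ be the Green potential that solves $\cL_1V=h$. By \eqref{CFMS}, the pointwise bounds on the Green function, and the Caccioppoli inequality,
\[
\ell(R)^{-1}\sup_{W_R}V+[\nabla V]_R\lesssim n_R:=\fint_{\Delta(x_R,C\ell(R))}k_1^h\,d\sigma.
\]
Let $g$ be Lipschitz with compact support, and let $v$ be the solution of $\cL_0^*$ with data $g$. We apply Lemma \ref{LemRep} to the operator $\cL_1^*$ with $U=v$, and we split $V=\sum_R\theta_RV$. Both steps are justified by Lemma \ref{LemAdjoint} for $\cL_0^*$. Using \eqref{residual} for the adjoints and then \eqref{Carleson}, we get
\begin{align*}
\Big|\int g\,(k_1^h-k_0^h)\,d\sigma\Big|&=\Big|\int\A_1^T\nabla v\cdot\nabla V\,dm\Big|\\
&\lesssim\sum_R\sigma(R)\,\beta_R\,s_R(g)\,n_R\lesssim M^{1/2}\|g\|_{q'}\|k_1^h\|_q.
\end{align*}
The constants are uniform for $q\in[q_1,q_0]$, and they do not involve $C_1$. Hence
\[
\|k_1^h\|_q\leq\|k_0^h\|_q+CM^{1/2}\|k_1^h\|_q.
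\]
For small $M$ we absorb the last term, and \eqref{kh} holds with $C_1=2C_0$.
\end{proof}

\end{document}
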